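\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sHom}{\mathcal{H}om}
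\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Irredundant presentations for quot schemes]
{Irredundant presentations for the equivariant rings of quot and hyperquot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the integral torus-equivariant cohomology, $K$-theory, and complex
cobordism rings of every hyperquot scheme of every $\G_m$-equivariant coherent
sheaf on $\P^1$. The description is an irredundant list of congruences among
values at the fixed points. For the smooth schemes in this class, it also gives
the Chow ring and the Grothendieck ring over any algebraically closed field. This
extends a theorem of Braden, Chen, and Sottile on quot schemes of a trivial
bundle. For those quot schemes, in every rank and degree, we also find a minimal
set of relations among Str{\o}mme's generators of the rational equivariant Chow
ring.
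\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\Bbbk$ and integers $d\ge0$ and $n>r\ge0$.
The quotients of $\cO^n_{\P^1}$ of rank $r$ and degree $d$ form a smooth
projective variety $\cQ_d=\cQ_d(r,n)$. Str{\o}mme~\cite{St} computed its Betti
numbers and found $2(n-r)-1$ classes which generate its rational Chow ring.
Braden, Chen, and Sottile~\cite{BCS} determined its integral equivariant Chow ring
for a torus of rank $n+1$. Their main theorem identifies that ring with the tuples
of polynomials, one for each fixed point, which satisfy explicit congruences.

We improve this theorem in two ways. Theorem~\ref{T:main} gives congruences for
flags of subsheaves of any equivariant coherent sheaf. It holds in $K$-theory and
cobordism, allows singularities, and contains no superfluous congruence.
Theorem~\ref{T:min} presents $A^*_T(\cQ_d)_\Q$ in Str{\o}mme's generators with the
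least possible number of relations.
\smallskip

A coherent sheaf on $\P^1$ admits a $\G_m$-linearization exactly when it is a sum
$\cV=\cV_1\oplus\dots\oplus\cV_n$ in which each $\cV_j$ is a line bundle or one of
the sheaves $\cO/\fm_0^{\mu}$, $\cO/\fm_\infty^{\mu}$. Let $X$ be the
\emph{hyperquot scheme} of flags
\[
  0=\cF_0\subset\cF_1\subset\dots\subset\cF_\ell=\cV
\]
of subsheaves with prescribed ranks and degrees. The torus $T=\G_m^n\times\G_m$
acts on $X$ by scaling the summands and rotating $\P^1$. When $\cV$ is trivial, $X$
is smooth; this case includes $\cQ_d$ and Laumon's spaces of quasiflags. In general
$X$ may be singular and reducible. For instance, torsion sheaves give all Springer
fibres of type $A$.

We let $E_T$ denote any of the following theories.
\begin{enumerate}
\item[(a)] If $X$ is smooth: the equivariant Chow ring~\cite{EG}, or the
 Grothendieck ring of equivariant vector bundles.
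\item[(b)] If $\Bbbk=\C$ and $X$ is arbitrary: integral equivariant cohomology,
 topological $K$-theory equivariant for the compact torus of $T$, or complex
 cobordism $MU^*(ET\times_T-)$.
\end{enumerate}
Write $S=E_T(\mathrm{pt})$, and let $\eps(\chi)\in S$ be the Euler class of a
character $\chi$. Thus $\eps(\chi)=\chi$ in Chow rings and cohomology, and
$\eps(\chi)=1-e^{-\chi}$ in $K$-theory. The standard characters of $T$ are
$\be_1,\dots,\be_n,\bff$, where $\bff$ is the weight of the coordinate $z$ on
$\P^1$.

The reduction of such computations to the fixed loci of codimension one subtori
goes back to Chang and Skjelbred~\cite{CS} and to Goresky, Kottwitz, and
MacPherson~\cite{GKM}. It was developed for Chow rings by Brion~\cite{Br} and
Evain~\cite{Ev}, for $K$-theory by Vezzosi and Vistoli~\cite{VV}, and for
generalized cohomology of stratified spaces by Harada, Henriques, and
Holm~\cite{HHH}. We follow this method, as does~\cite{BCS}. Chen~\cite{Ch} found
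the Betti numbers of hyperquot schemes of a trivial bundle, and Feigin, Finkelberg,
Frenkel, and Rybnikov~\cite{FFFR} described the equivariant cohomology rings of the
projective Laumon spaces over the fraction field of $S$. For results related to
the torsion case, see~\cite{AH,LP}.
\smallskip

To state the congruences, we need some notation. For $a,b\in\Z$, let
$\cS_{a,b}=\cO(-a[0]-b[\infty])\subset\Bbbk(z)$, and put $\cS_{\infty,\infty}=0$.
Fix expressions $\cV_j=\cS_{a_{\ell j},b_{\ell j}}/\cS_{a_{0j},b_{0j}}$, with
numerator $\cO$ when $\cV_j$ is torsion. A fixed point $p\in X^T$ is an array
$(a_{ij},b_{ij})$ with rows $0\le i\le\ell$ and columns $1\le j\le n$. Its entries
decrease weakly with $i$, and it stands for the flag
$\cF_i=\bigoplus_j\cS_{a_{ij},b_{ij}}/\cS_{a_{0j},b_{0j}}$.

Let $\Xi$ be the poset consisting of two mutually incomparable copies
$\{s_0\mid s\in\Z\}$ and $\{s_\infty\mid s\in\Z\}$ of $\Z$, together with a
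greatest element $*$. Give $\Pi=\{0,\dots,\ell\}\times\Xi$ the product order. The
\emph{diagram} of a column $(a_i,b_i)_i$ is
\[
 \{(i,s_0)\mid s\ge a_i\}\ \cup\ \{(i,s_\infty)\mid s\ge b_i\}\ \cup\
 \{(i,*)\mid a_i<\infty\}\ \subset\ \Pi .
\]
A \emph{root} is a character $\chi=\be_{j'}-\be_j+c\bff$ with $j<j'$ and $c\in\Z$.
Given $p$ and $\chi$, let $D$ and $D'$ be the diagrams of $(a_{ij},b_{ij})_i$ and
$(a_{ij'}-c,\,b_{ij'}+c)_i$. A \emph{block} is a connected component of the
symmetric difference of $D$ and $D'$, where comparable elements count as adjacent.
A block is \emph{free} if it meets neither row $0$ nor row $\ell$. Let $B(p,\chi)$
be the set of free blocks contained in $D$. For $\Sigma\subset B(p,\chi)$, moving
the blocks of $\Sigma$ from $D$ to $D'$ gives another fixed point $p^\Sigma$.

Finally, put $\beta_{ij}=b_{ij}-b_{i+1,j}$ for those pairs $(i,j)$ such that
$\cV_j$ is a line bundle, $i<\ell$, and $b_{ij}<\infty$. These numbers form a vector
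$\beta(p)$. For an integer vector $0\le\vc\le\beta(p)$, let $p_\vc$ be the fixed
point with $\beta(p_\vc)=\vc$ which has the same torsion columns and the same sums
$a_{ij}+b_{ij}$ as $p$.

We impose two kinds of relations on a tuple $(g_p)\in S^{X^T}$.
\begin{enumerate}
\item[I.] For each fixed point $p$ and root $\chi$ with $B(p,\chi)\ne\emptyset$,
\[
  \sum_{\Sigma\subset B(p,\chi)}(-1)^{|\Sigma|}\,g_{p^\Sigma}\ \equiv\ 0
  \mod \eps(\chi)^{|B(p,\chi)|}.
\]
\item[II.] For each fixed point $p$ with $\beta=\beta(p)\ne0$,
\[
  \sum_{0\le\vc\le\beta} g_{p_\vc}\prod_{(i,j)}\
  \prod_{\substack{0\le s\le\beta_{ij}\\ s\ne c_{ij}}}
  \frac1{\eps(c_{ij}\bff)-\eps(s\bff)}\ \in\ S .
\]
\end{enumerate}

\begin{thm}\label{T:main}
In each of the cases {\rm(a)} and {\rm(b)}, restriction to $X^T$ identifies
$E_T(X)$ with the ring of tuples in $S^{X^T}$ satisfying relations {\rm I} and
{\rm II}. None of these relations follows from the others.
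\end{thm}

For the Chow ring of $\cQ_d$ this recovers the integral presentation of~\cite{BCS};
see Example~\ref{X:quot}.
\smallskip

We turn to generators and relations for $\cQ_d$. Put $k=n-r$ and
$S_\Q=\Q[\be_1,\dots,\be_n,\bff]$. Take variables $t_i$ and $w_i$ of degree $i$,
and set
\[
 P(u)=u^k+t_1u^{k-1}+\dots+t_k,\qquad R(u)=du^{k-1}+w_1u^{k-2}+\dots+w_{k-1}.
\]
Up to sign, these variables represent equivariant lifts of Str{\o}mme's
generators. There is a unique Laurent series $A(u)=u^d+\cdots$ in $u^{-1}$ with
\begin{equation}\label{E:A}
   P(u)\,\frac{A(u+\bff)-A(u)}{\bff}\ =\ R(u)A(u).
\end{equation}
Let $\Res$ denote the coefficient of $u^{-1}$, and define, for $m,j\ge0$,
\begin{equation}\label{E:F}
  F_m(u)=A(u)\prod_{s=0}^{m-1}\frac{\prod_{i=1}^n(u+\be_i+s\bff)}{P(u+s\bff)},
  \qquad \rho_{m,j}=\Res\, u^jF_m(u).
\end{equation}
Then $\rho_{m,j}$ has degree $d+rm+j+1$. For $0\le m\le d+1$, put
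\[
 \nu_m=\begin{cases}
   k&\text{if } k(m-1)=d,\\
   k-1&\text{if } k(m-1)\ne d\text{ and } m\le1,\\
   \min(k-1,\,d+2-m)&\text{otherwise.}
 \end{cases}
\]

\begin{thm}\label{T:min}
For all $d\ge0$ and $n>r\ge0$,
\[
 A^*_T(\cQ_d)_\Q\ \simeq\
 \frac{S_\Q[t_1,\dots,t_k,w_1,\dots,w_{k-1}]}
      {\langle\,\rho_{m,j}\mid 0\le m\le d+1,\ 0\le j<\nu_m\,\rangle},
\]
and the displayed relations generate their ideal minimally. Setting $\be_i=\bff=0$
gives the same two assertions for $A^*(\cQ_d)_\Q$.
\end{thm}

When $d\ge k$, the number of relations is $(k-1)(d+2)-\binom{k-1}2$, with one more
if $k$ divides $d$. They all have degree greater than $k$, so no generator can be
omitted either. When $0<d<k$, the number is $2(k-1)+\binom{d+1}2$. In particular,
$A^*(\cQ_d)_\Q$ is a complete intersection if and only if $k=1$ or $d\le1$.

The relations $\rho_{m,j}$ are of Mumford type: they say that Chern classes of
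tautological bundles vanish above the rank. For $r=0$, Gautam~\cite{Ga} proved that
such relations are complete, and~\cite{MN,JL,LO} study bases and relations for
torsion quotients on curves of any genus. For any $r$, the scheme $\cQ_d$ is a
quiver moduli space~\cite{Ba}, so Franzen's theorem~\cite{Fr} gives a presentation
in the Chern classes of the universal representation. The contribution of
Theorem~\ref{T:min} is to decide exactly which relations are needed. We make no
such claim over $\Z$ or for longer flags.

Sections~\ref{S:cells} and~\ref{S:families} describe the geometry of the action on
$X$, and Section~\ref{S:loc} proves Theorem~\ref{T:main}.
Sections~\ref{S:chern} and~\ref{S:min} prove Theorem~\ref{T:min}.
Section~\ref{S:ex} contains examples.

\section{Fixed points and invariant cells}\label{S:cells}

We use $\be_j$ also for the $j$th basis vector of $\Bbbk(z)^n$, so that $z^s\be_j$
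has weight $\be_j+s\bff$. Taking preimages identifies a point of $X$ with a chain
$\cS_0\subset\dots\subset\cS_\ell$ of coherent subsheaves of $\Bbbk(z)^n$ whose two
ends are prescribed. A subsheaf is stable under a subtorus exactly when its
sections over the two standard charts of $\P^1$ are spanned by weight vectors. The
monomials $z^s\be_j$ have distinct $T$-weights, so the fixed points are the chains
$\cS_i=\bigoplus_j\cS_{a_{ij},b_{ij}}\be_j$. They are finite in number, because the
entries are bounded below and the degrees are prescribed.

If $\cV$ is a line bundle, a flag is determined by the effective divisors of the
inclusions between its consecutive non-zero terms. Then $X$ is empty or a product
of projective spaces.

For the rest of this section let $\Bbbk=\C$. A \emph{paving} of a $T$-variety is a
filtration by closed invariant subsets whose successive differences are
\emph{cells}. By a cell we mean a smooth variety with a single fixed point which is
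homeomorphic to its tangent space there, equivariantly for the compact torus.
Products of paved varieties are paved. So are equivariant vector bundles over them
with finitely many fixed points, since a bundle on a cell is equivariantly a
topological product.

\begin{prop}\label{P:paving}
The variety $X$ has a paving.
\end{prop}

The two parts of the proof adapt arguments of De Concini, Lusztig, and
Procesi~\cite{DLP} and of Cerulli Irelli, Esposito, Franzen, and
Reineke~\cite{CEFR}.

\begin{proof}
Suppose first that $\cV$ is torsion. Flags split according to support, so we may
assume that $\cV$ is the module $M=\bigoplus_j\C[z]/(z^{\mu_j})\,\be_j$. Then $X$
is the set of $z$-stable flags in a partial flag variety of $M$. Let
$H\subset GL(M)$ be the stabilizer of the filtration by the subspaces $\ker z^i$,
and let $\mathfrak u$ be the Lie algebra of its unipotent radical. The elements of
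$\mathfrak u$ inducing injections $\ker z^{i+1}/\ker z^i\to\ker z^i/\ker z^{i-1}$
for all $i\ge1$ form an open set. They have the same kernel filtration and Jordan
type as $z$, so this open set is the $H$-orbit of $z$.

Let $O$ be an $H$-orbit of flags. The pairs in $\mathfrak u\times O$ whose
endomorphism preserves the flag form a vector bundle over $O$. Apply generic
smoothness to its equivariant projection to $\mathfrak u$. Since $z$ has an open
orbit, the fibre $X\cap O$ is smooth.

Take the cocharacter of $T$ giving $z^s\be_j$ the weight $n(s-\mu_j)+j$. These
weights are distinct, and the associated Borel subgroup lies in $H$. Its orbits,
the Schubert cells, are the attracting sets of the fixed points. Thus each
non-empty intersection of $X$ with a Schubert cell is the attracting set of an
isolated fixed point in a smooth variety $X\cap O$. It is a cell by~\cite{BB}, and
these intersections pave $X$.

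Now we induct on the rank. Write $\cV=\cV'\oplus\cL$, where $\cL$ has least degree
among the line bundles $\cV_j$. Then $H^1(\sHom(\cL,\cV'))=0$. For a flag in $X$, put
$\cF'_i=\cF_i\cap\cV'$, and let $\cF_i''$ be the image of $\cF_i$ in $\cL$.
Stratify $X$ by the Hilbert polynomials of the sheaves $\cL/\cF''_i$. By
semicontinuity, the strata can be ordered so that initial unions are closed. On a
reduced stratum these sheaves are flat, so the stratum maps to a product
$X'\times X''$ of hyperquot schemes of $\cV'$ and $\cL$.

Each $\cF_i$ is determined by a map $\cF''_i\to\cV'/\cF'_i$. Such maps define a
flag exactly when they form a section of the kernel $\cK$ of the difference map
\[
 \bigoplus_{i\le\ell}\sHom(\cF''_i,\cV'/\cF'_i)\ \longrightarrow\
 \bigoplus_{i<\ell}\sHom(\cF''_i,\cV'/\cF'_{i+1}).
\]
This map is onto, because each $\cF''_i$ is locally free. Hence the sheaves $\cK$
form a flat family over $X'\times X''$. The natural map $\sHom(\cL,\cV')\to\cK$ is
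onto at the generic point of $\P^1$, so $H^1(\cK)=0$. The stratum is therefore the
equivariant vector bundle over $X'\times X''$ with fibres $H^0(\cK)$. As $X'$ is
paved by induction and $X''$ is a product of projective spaces, the stratum is
paved.
\end{proof}

\section{Families of invariant curves}\label{S:families}

The field is again arbitrary. For a primitive character $\chi$, write $X^\chi$ for
the reduced fixed locus of the subtorus $\ker\chi$. We call its connected
components the \emph{families} with character $\chi$.

\begin{prop}\label{P:families}
Let $Y$ be the family with character $\chi$ through $p\in X^T$.
\begin{enumerate}
\item If $\chi$ is a root, then $Y$ is a product of copies of $\P^1$, one for each
 free block, each with tangent weights $\pm\chi$. The two fixed points of a factor
 correspond to placing its block in $D$ or in $D'$.
\item If $\chi=\bff$, then $Y=\prod_{(i,j)}\P H^0(\cO(m_{ij}))$, where $(i,j)$ runs
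 over the indices of $\beta(p)$ and $m_{ij}=a_{ij}-a_{i+1,j}+\beta_{ij}$. The map
 $\beta$ identifies $Y^T$ with the vectors $0\le\vc\le\vm$.
\item If neither $\chi$ nor $-\chi$ is a root or $\bff$, then $Y=\{p\}$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (3), the monomials $z^s\be_j$ have distinct weights for $\ker\chi$. In case
(2), a fixed flag is a direct sum of flags in the sheaves $\cV_j$. A torsion
summand has at most one subsheaf of each length. In a line bundle, the inclusion of
the $i$th term in the next is given by an arbitrary effective divisor of degree
$m_{ij}$. At a fixed point, this divisor has multiplicity $\beta_{ij}$ at $\infty$.

Let $\chi=\be_{j'}-\be_j+c\bff$ and $W=\Bbbk\be_j\oplus\Bbbk z^c\be_{j'}$. The
weight spaces of $\ker\chi$ are the planes $z^sW$ and the lines spanned by the
remaining monomials. So a fixed chain has monomial summands outside columns $j$ and
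$j'$. We record the rest, in the manner of Klyachko~\cite{Kl}, by the subspaces
\begin{gather*}
 U_{(i,s_0)}=\{v\in W\mid z^sv\in(\cS_i)_0\},\qquad
 U_{(i,s_\infty)}=\{v\in W\mid z^{-s}v\in(\cS_i)_\infty\},\\
 U_{(i,*)}=W\cap(\cS_i\otimes\Bbbk(z)).
\end{gather*}
These subspaces increase along $\Pi$. In row $i$ they vanish for $s\ll0$ and equal
$U_{(i,*)}$ for $s\gg0$. Conversely, any such system defines chains of graded
modules on the two charts, and these glue. The ranks and degrees depend only on the
dimensions of the subspaces. For a flat family of fixed chains, the $U_\xi$ are
subbundles of the trivial bundle with fibre $W$, since graded pieces of a flat
module are flat. Thus the correspondence holds in families, and the dimensions are
locally constant.

Fix the dimensions to be those at $p$. Then $U_\xi$ is a line exactly when $\xi$
lies in the symmetric difference of $D$ and $D'$. An inclusion
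$U_\xi\subset U_{\xi'}$ is automatic unless both spaces are lines, in which case it
says that they agree. So a point of $Y$ is a choice of one line for each block. The
line is prescribed if the block meets row $0$ or row $\ell$, and is otherwise an
arbitrary point of $\P(W)$. This proves (1).
\end{proof}

In particular, $p^\Sigma$ and $p_\vc$ are points of $X^T$.

\section{Localization in oriented theories}\label{S:loc}

The ring $S$ is a polynomial or Laurent polynomial ring over $\Z$, or a graded
power series ring over $MU^*$. In each case it is a domain in which distinct
characters have distinct Euler classes. For primitive $\chi$, the quotient
$S/\eps(\chi)$ is the corresponding ring for the torus $\ker\chi$. Thus
$\eps(\chi)$ is prime, and
\begin{equation}\label{E:prime}
 \eps(\chi)\ \text{ divides }\ \eps(\chi')-\eps(\chi'')
 \quad\Longleftrightarrow\quad \chi'-\chi''\in\Z\chi .
\end{equation}

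\subsection{Triangularity}
For a representation $N$, let $\eps(N)$ be the product of the Euler classes of its
weights, and let $N^\chi$ be the subspace fixed by $\ker\chi$. The following
argument is standard; compare~\cite{Br,HHH}.

\begin{lem}\label{L:tri}
The map $E_T(X)\to S^{X^T}$ is injective. There are an ordering $p_1,p_2,\dots$ of
$X^T$ and representations $N_i$ without zero weights such that the classes
vanishing at $p_1,\dots,p_{i-1}$ take exactly the values $\eps(N_i)S$ at $p_i$. The
same holds for each $X^\chi$, with the same ordering and the representations
$N_i^\chi$. The weights of $N_i^\chi$ occur in the tangent space of $X^\chi$ at
$p_i$.
\end{lem}

\begin{proof}
In case (a), order the Bia{\l}ynicki-Birula cells $C_i$ so that each
$X_i=C_1\cup\dots\cup C_i$ is open. Let $N_i$ be the normal space to $C_i$ at its
fixed point $p_i$. There is an exact sequence
\[
  S=E_T(C_i)\ \longrightarrow\ E_T(X_i)\ \longrightarrow\ E_T(X_{i-1})\
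  \longrightarrow\ 0 .
\]
The first map, followed by restriction to $p_i$, is multiplication by
$\eps(N_i)\ne0$. The assertions for $X$ follow by induction.

In case (b), let $X_i$ and $C_i$ be the closed sets and cells of
Proposition~\ref{P:paving}, and let $N_i=T_{p_i}C_i$. The cohomology of the pair
$(X_i,X_{i-1})$ is free over $S$ on a Thom class, which restricts to $\eps(N_i)$ at
$p_i$. By induction there is no odd cohomology. So we get a short exact sequence
with the same properties as before.

In both cases, the argument applies to $X^\chi$ with the cells $C_i\cap X^\chi$.
\end{proof}

\subsection{The relations for one family}
Let $Y=\prod_t\P^{m_t}$ be a family whose character $\chi$ is a root or $\bff$.
Index its fixed points by the vectors $0\le\vc\le\vm$. For $\bff$ we use
Proposition~\ref{P:families}(2). For a root, we set $c_t=1$ when the $t$th free
block lies in $D$. Twisting $\cO(1)$ or $\cO(-1)$ on the $t$th factor by a
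character gives a line bundle whose Euler class $\zeta_t$ restricts to
$\eps(c_t\chi)$ at $\vc$. By the projective bundle theorem, the classes
\[
  \theta_\vb=\prod_t\ \prod_{0\le s<b_t}\bigl(\zeta_t-\eps(s\chi)\bigr),
  \qquad 0\le\vb\le\vm,
\]
form an $S$-basis of $E_T(Y)$. Over the fraction field of $S$, Newton interpolation
writes any $g\in S^{Y^T}$ uniquely as $\sum_\vb(\partial_\vb g)\,\theta_\vb$, where
\[
 \partial_\vb g=\sum_{0\le\vc\le\vb}g_\vc\prod_t\
   \prod_{\substack{0\le s\le b_t\\ s\ne c_t}}\frac1{\eps(c_t\chi)-\eps(s\chi)} .
\]
Hence $g$ comes from $E_T(Y)$ if and only if $\partial_\vb g\in S$ for all
$\vb\ne0$. The condition $\partial_\vb g\in S$ is relation I at the fixed point
$\vb$ if $\chi$ is a root, and relation II there if $\chi=\bff$.

\subsection{Proof of Theorem~\ref{T:main}}
We have just seen that a tuple satisfies I and II exactly when it comes from
$E_T(X^\chi)$ for every primitive $\chi$. So the relations are necessary. They are
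finite in number, since $X^\chi$ is finite unless $\chi$ is parallel to a weight of
some $N_i$.

Suppose that $g\ne0$ satisfies them, and let $p_i$ be the first point where it does
not vanish. By Lemma~\ref{L:tri}, every $\eps(N_i^\chi)$ divides $g_{p_i}$. By
Proposition~\ref{P:families}, $N_i$ is the direct sum of $N_i^\bff$ and the spaces
$N_i^\chi$ for roots $\chi$, and the latter have only the weights $\pm\chi$.
By~\eqref{E:prime}, $\eps(N_i^\chi)$ is then a unit times a power of the prime
$\eps(\chi)$. These primes are pairwise non-associate, and none divides
$\eps(N_i^\bff)$. Thus $\eps(N_i)$ divides $g_{p_i}$. Subtracting a class from
$E_T(X)$, we may make $g$ vanish at $p_1,\dots,p_i$. Repeating this shows that
$g\in E_T(X)$.

Finally, consider one relation, given by a family $Y$ with character $\chi$ and a
vector $\vb\ne0$. Let $\delta$ be the product of all moduli and denominators in the
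relations for the other characters. By~\eqref{E:prime}, the prime $\eps(\chi)$
divides every value of $\theta_\vb$ but does not divide $\delta$. Let $g$ be
$\delta\theta_\vb/\eps(\chi)$ on $Y^T$ and zero elsewhere. Its entries lie in
$\delta S$, so it satisfies the relations for the other characters. Its only
non-zero divided difference for $\chi$ is
$\partial_\vb g=\delta/\eps(\chi)\notin S$. So $g$ violates the chosen relation and
no other. \hfill\qed

\section{Chern classes on $\cQ_d$}\label{S:chern}

Let $0\to\cS\to\cO^n\to\cT\to0$ be the universal sequence on $\P^1\times\cQ_d$, and
let $\pi$ be the projection to $\cQ_d$. For a virtual bundle $\cB$ of rank $b$, put
$c(\cB;u)=\sum_ic_i(\cB)u^{b-i}$. The \emph{tail} of a Laurent series in $u^{-1}$
is the set of its coefficients of negative powers of $u$.

\subsection{Reduction to the ordinary Chow ring}
Equation~\eqref{E:A} expresses $j$ times the coefficient of $u^{d-j}$ in $A$ in
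terms of the preceding coefficients. So it determines $A$ over any $\Q$-algebra.

Define a map $S_\Q[t,w]\to A^*_T(\cQ_d)_\Q$ by $P\mapsto c(\cS|_\infty;u)$ and
$P+\bff R\mapsto c(\cS|_0;u)$. This makes sense because the classes of $0$ and
$\infty$ in $A^1_T(\P^1)$ differ by $\pm\bff$, and the target is free over $S_\Q$.
Linearize $\cO(m)$ as $\cO(m[\infty])$. For $m\ge0$, the sheaf $\pi_*\cT(m-1)$ is a
bundle of rank $d+rm$, and there is no higher direct image. Let $\tilde F_m$ be its
Chern polynomial. Restriction to $\infty$ and to $0$ gives
\[
 \frac{\tilde F_{m+1}(u)}{\tilde F_m(u)}=\frac{\prod_i(u+\be_i+m\bff)}{P(u+m\bff)},
 \qquad
 \frac{\tilde F_1(u)}{\tilde F_0(u+\bff)}=\frac{\prod_i(u+\be_i)}{P(u)+\bff R(u)} .
\]
Hence $\tilde F_0$ satisfies~\eqref{E:A}, and $F_m$ maps to $\tilde F_m$. Every
$\rho_{m,j}$ therefore maps to zero.

The free $S_\Q$-module $A^*_T(\cQ_d)_\Q$ reduces to $A^*(\cQ_d)_\Q$ modulo the
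$\be_i$ and $\bff$. By the graded Nakayama lemma, our map is onto if its reduction
is onto. By freeness, its kernel then reduces to the kernel of the reduced map, and
minimal homogeneous generating sets correspond. So it suffices to prove
Theorem~\ref{T:min} with $\be_i=\bff=0$, which we assume from now on.

\subsection{A redundant presentation}
We enlarge the ring by letting $P$ be a series. Let $\Lambda$ be the graded
polynomial ring over $\Q$ on the non-leading coefficients of two Laurent series
$A=u^d+\cdots$ and $P=u^k+\cdots$. Let $\fm$ be its ideal of elements of positive
degree. Put
\[
  R=PA'/A,\qquad \gamma=u^n/P,\qquad F_m=A\gamma^m,\qquad \rho_{m,j}=\Res\,u^jF_m .
\]
The non-leading coefficients of $P$ and $R$ also generate $\Lambda$ freely, and so
do those of $F_0$ and $F_1$. Let $K$ be the ideal generated by the tails of $P$ and
$R$. Then $\Lambda/K=\Q[t,w]$, compatibly with~\eqref{E:A} and~\eqref{E:F}. Let
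$J_m$ be the ideal generated by the tails of $F_0,\dots,F_m$, with $J_{-1}=0$, and
put $J=J_{d+1}$.

\begin{prop}\label{P:redundant}
We have $A^*(\cQ_d)_\Q=\Lambda/(J+K)$.
\end{prop}

The proof is an excision argument of the kind used in~\cite{Fr,La}.

\begin{proof}
Let $M_0$ and $M_1$ be vector spaces of dimensions $d$ and $d+r$, and put
$G=GL(M_0)\times GL(M_1)$. Let $\mathbb V$ be the space of pairs
\[
 \phi\colon M_0\otimes\cO(-1)\to M_1\otimes\cO,\qquad
 \iota\colon\cO^n\to M_1\otimes\cO .
\]
Consider the pairs for which $\phi$ is injective as a map of sheaves and
$(\phi,\iota)$ is surjective. By~\cite{St}, see also~\cite{Ba}, they form a
principal $G$-bundle over $\cQ_d$. Here $\cT$ is the cokernel of $\phi$, and
$M_0,M_1$ descend to $\pi_*\cT(-1),\pi_*\cT$. We identify $A^*_G(\mathbb V)_\Q$
with $\Lambda/J_1$ by $F_i=c(M_i;u)$ for $i=0,1$.

We remove the other pairs in steps of the following form. Let $U\subset\mathbb V$
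be open and invariant. Let $\cB$ and $\cC$ be equivariant bundles on $Y$, which is
a point or $\P^1$, with an equivariant map $\cB\to\cC$ depending linearly on
$v\in\mathbb V$. Put $Z=\{(v,[s])\in U\times\P(\cB)\mid vs=0\}$. Suppose that, at
each point of $Z$, the map $v\mapsto vs$ is onto the fibre of $\cC$. Then $Z$ is
open in a vector bundle over an open subset of $\P(\cB)$. So its equivariant Chow
ring is generated over $A^*_G(Y)$ by the hyperplane class $\zeta$, and its class is
$c(\cC;\zeta)$. The pushforward of $\zeta^j[Z]$ to $U\times Y$ is
$\Res\,u^jc(\cC-\cB;u)$. Proper surjections are onto on rational Chow groups. Thus
removing the image of $Z$ from $U$ imposes exactly the vanishing of the K\"unneth
components of the tail of $c(\cC-\cB;u)$.

First take $Y=\P^1$ and the transpose of $(\phi,\iota)$. The hypothesis is clear,
and this step removes the non-surjective pairs. If $h$ is the class of a point of
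$\P^1$, then after dualizing the series is $u^nA(u-h)/F_1(u)=P-hR$. So this step
imposes $K$.

Next, for $m=2,3,\dots$ in turn, take $Y$ to be a point and use the map
$M_0\otimes H^0(\cO(m-2))\to M_1\otimes H^0(\cO(m-1))$ induced by $\phi$. The
series is $F_1^m/F_0^{m-1}=F_m$. In homogeneous coordinates, write
$\phi=x\phi_1+y\phi_2$, and let $s=\sum_is_ix^iy^{m-2-i}\ne0$ lie in the kernel.
Then $\phi_1s_{i-1}=-\phi_2s_i$ for all $i$, where undefined terms are zero. Let
$L$ be the span of the $s_i$, and let $b=\dim L$. We have $\phi_1L=\phi_2L$. This
space has dimension less than $b$, since $\phi_1$ kills the last non-zero $s_i$. As
$b^2>(b-1)(b+1)$, the map $\phi$ has a kernel on $L\otimes H^0(\cO(b-1))$.

Kernels of degree less than $m-2$ have already been removed, so $b=m-1$. Thus the
$s_i$ are independent, and $\phi\mapsto\phi s$ is onto. Moreover $m\le d+1$, so the
steps up to $m=d+1$ remove every non-injective $\phi$. They impose $J$.
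\end{proof}

\section{Minimal relations}\label{S:min}

We first find minimal generators of $J$, and then determine which of them become
redundant modulo $K$. Write $s_m=d+rm+1$, so that $\deg\rho_{m,j}=s_m+j$. All
auxiliary variables have degree one, and $\deg$ means total degree.

\subsection{Residue operators}
Fix $m\ge0$. For $a\ge0$, work over $\Lambda[\lambda_1,\dots,\lambda_a]$, put
$L(u)=\prod_{i\le a}(u-\lambda_i)$, and set
\[
  P^{[a]}=P/L,\qquad A^{[a]}=A/L^{m-1}.
\]
Form $R^{[a]}$, $F_j^{[a]}$, and the ideals $J_j^{[a]}$ and $K^{[a]}$ from these two
series in the same way as before. Then
\[
  F_j=F_j^{[a]}L^{m-1-j},\qquad R=LR^{[a]}+(m-1)L'P^{[a]},
\]
so $J_{m-1}\subset J^{[a]}_{m-1}$ and $K\subset K^{[a]}$. For $a\ge1$, define
\[
 \Theta_a\colon\Lambda[\lambda_1,\dots,\lambda_a]\to
   \Lambda[\lambda_1,\dots,\lambda_{a-1}],\qquad
 \Theta_a(g)=\Res_{\lambda_a}\,g\,F_m^{[a-1]}(\lambda_a).
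\]
These operators are modelled on multiplication in a cohomological Hall
algebra~\cite{KS}. By definition,
\begin{equation}\label{E:image}
   J_m^{[a-1]}=J_{m-1}^{[a-1]}+\operatorname{im}\Theta_a .
\end{equation}
With $\Delta=\prod_{i<j\le a}(\lambda_j-\lambda_i)$, we have
\begin{equation}\label{E:iterate}
 \Theta_1\cdots\Theta_a(g)=\Res_{\lambda_1}\cdots\Res_{\lambda_a}\,
    g\,\Delta\prod_iF_m(\lambda_i).
\end{equation}
This expression is unchanged if we replace $g$ by its antisymmetric part, which has
the form $\Delta\psi$ with $\psi$ symmetric.

\begin{lem}\label{L:exchange}
We have $\Theta_a(J^{[a]}_{m-1})\subset J^{[a-1]}_{m-1}$.
\end{lem}

\begin{proof}
The proof uses only that the $F_j$ form a geometric progression, so it suffices to
treat $a=1$. Work modulo $J_{m-1}$. Let $0\le j<m$, put $e=m-1-j$, and let $g(u,v)$
be a polynomial. We must show that the coefficient of $u^{-1}v^{-1}$ in
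\begin{equation}\label{E:double}
   g(u,v)\,F_m(u)F_j(v)\,(v-u)^{-e}
\end{equation}
vanishes, where the last factor is expanded in non-negative powers of $u$.

The series
\[
 \Omega=F_{j+1}(u)F_j(v)\Bigl(\frac{\gamma(u)-\gamma(v)}{v-u}\Bigr)^{e}
\]
lies in $\Lambda[[u^{-1},v^{-1}]][u,v]$. By the binomial theorem,
\[
  (v-u)^e\,\Omega=F_m(u)F_j(v)+Q(u,v),
\]
where $Q$ is a combination of products $F_i(u)F_{i'}(v)$ with $0\le i,i'<m$. Thus
$Q$ is a polynomial, and the right side has no negative powers of $v$. Multiplying
by the expansion of $(v-u)^{-e}$ in non-negative powers of $v$ shows that $\Omega$
has none either. Now~\eqref{E:double} equals $g\Omega-gQ(v-u)^{-e}$. The first term
has no negative powers of $v$, and the second has no negative powers of $u$.
\end{proof}

\begin{lem}\label{L:evaluate}
Let $x=\Theta_1\cdots\Theta_a(\Delta\psi)$ with $\psi$ symmetric. If
$x\in J_{m-1}$, then $\psi\in J_m^{[a]}$. If $x\in J_{m-1}+K$, then
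$\psi\in J_m^{[a]}+K^{[a]}$.
\end{lem}

\begin{proof}
Let $\bar\Lambda$ be the quotient of $\Lambda[\lambda_1,\dots,\lambda_a]$ by
$J_m^{[a]}$, respectively by $J_m^{[a]}+K^{[a]}$. The hypothesis gives $x=0$ in
$\bar\Lambda$. Over this ring, $F_m=F_m^{[a]}/L$ has a polynomial numerator.
Rename the residue variables in~\eqref{E:iterate} and sum the residues at the roots
of $L$. Only permutations of the roots contribute, because of the factor $\Delta^2$.
This is an identity of polynomials in the roots and in the coefficients of the
numerator, so it holds in $\bar\Lambda$. It gives
\[
   x=\pm\,a!\;\psi(\lambda_1,\dots,\lambda_a)\prod_iF_m^{[a]}(\lambda_i).
\]
The $\lambda_i$ and the non-leading coefficients of $A^{[a]}$ and $P^{[a]}$ generate
$\Lambda[\lambda_1,\dots,\lambda_a]$ freely, and the generators of our ideals
involve only the latter. So $\bar\Lambda$ is a polynomial ring in the $\lambda_i$,
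and $F_m^{[a]}(\lambda_i)$ is monic in $\lambda_i$. It can therefore be cancelled,
and $\psi=0$ in $\bar\Lambda$.
\end{proof}

\subsection{Minimal generators of $J$}
For $0\le m\le d+1$, call $\rho_{m,j}$ \emph{basic} if $m\le1$ or $j<d+2-m$. All
relations listed in Theorem~\ref{T:min} are basic. Indeed, if $m\ge2$ and
$d=k(m-1)$, then $d+2-m=(k-1)(m-1)+1\ge k$.

When $r=0$ we use a second grading, which we call \emph{weight}. In that case the
coefficients of $\sigma=\gamma-1$ and the non-leading coefficients of $A$ generate
$\Lambda$ freely. Give them weights $1$ and $0$, respectively. Since
$F_m=\sum_i\binom miA\sigma^i$, the ideal $J_m$ is generated by the tails of the
series $A\sigma^i$ for $i\le m$, which have weight $i$. For $m\le d+1$, the ideals
$J_m$ and $J$ thus agree in weights at most $m$, and $J_m/\fm J_m$ lives in those
weights. Hence
\begin{equation}\label{E:weight}
   J_m\cap\fm J=\fm J_m\qquad\text{when } r=0 .
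\end{equation}

\begin{prop}\label{P:basic}
For $m\le d+1$, the basic $\rho_{i,j}$ with $i\le m$ generate $J_m$. The basic
elements form a basis of $J/\fm J$.
\end{prop}

\begin{proof}
For $2\le m\le d+1$, the ideal $J^{[1]}_{m-1}$ contains
$\Res_uA(u)(u-\lambda_1)^{1-m}$. This is a polynomial of degree $d+2-m$ in
$\lambda_1$, with leading coefficient $\binom d{m-2}\ne0$. Dividing by it and using
Lemma~\ref{L:exchange} proves the first assertion.

Suppose that a homogeneous combination $\sum_mc_m\rho_{m,j_m}$ of basic elements
lies in $\fm J$. Let $q$ be the largest index with $c_q\ne0$. The tails of $F_0$ and
$F_1$ are independent modulo $\fm^2$, so $q\ge2$. We may write
\[
  \sum_{m\le d+1}\Res\,g_mF_m=0,
\]
with $g_m\in\Lambda[u]$ homogeneous and $g_q\equiv c_qu^{j_q}$ modulo $\fm$. If
$r=0$, then by~\eqref{E:weight} we may take $g_m=0$ for $m>q$.

Let $m\ge q$ be the largest index with $g_m\ne0$. Either $m=q$ or $r\ge1$, so
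\[
   \deg g_m=j_q-r(m-q)<d+2-m .
\]
By Lemma~\ref{L:evaluate}, $g_m(\lambda_1)\in J_m^{[1]}$. But $F^{[1]}_j$ has degree
$d+1-m+(r+1)j$, so $J_m^{[1]}$ is generated in degrees at least $d+2-m$. This is a
contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T:min}}
Let $\kappa_m(u)$ be the polynomial part of $R-(m-1)P'$. Its coefficient of
$u^{k-1}$ is $d-k(m-1)$. Logarithmic differentiation gives
\begin{equation}\label{E:ode}
  \bigl(R-(m-1)P'\bigr)F_m=(PF_m)'-nm\,u^{n-1}F_{m-1},
\end{equation}
where the last term is absent for $m=0$.

We first show that the listed relations suffice. Work modulo $J_{m-1}+K$. If
$m\ge1$, then $PF_m=u^nF_{m-1}$ is a polynomial, and by~\eqref{E:ode} so is
$\kappa_mF_m$. The first fact puts every $\rho_{m,j}$ in the ideal generated by
those with $j<k$. The second reduces this to $j<k-1$, unless $d=k(m-1)$. For
$m\ge2$, Proposition~\ref{P:basic} shows that those with $j<d+2-m$ suffice as well.
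For $m=0$, we have
\[
   0=\Res\,(u^jPA)'=\Res\,(ju^{j-1}P+u^j\kappa_0)A\qquad(j\ge0).
\]
The polynomial multiplying $A$ has leading term $(j+k+d)u^{j+k-1}$, so the
$\rho_{0,j}$ with $j<k-1$ suffice. By induction on $m$, the listed relations
generate $(J+K)/K$, and Proposition~\ref{P:redundant} gives the presentation.

For minimality, we need to know $J\cap K$ in low degrees. By~\eqref{E:ode}, the
element
\[
   \eta_m=\Res\,\kappa_mF_m+nm\,\rho_{m-1,n-1}
\]
lies in $J_m\cap K$. It has degree $s_m+k-1$, and for $m\le d+1$,
\begin{equation}\label{E:eta}
  \eta_m\equiv\bigl(d-k(m-1)\bigr)\rho_{m,k-1}+nm\,\rho_{m-1,n-1}\mod\fm J .
\end{equation}

\begin{lem}\label{L:lift}
Let $x\in J_m\cap K$ be homogeneous of degree at most $s_m+k-1$. Then
$x-c\eta_m\in J_{m-1}\cap K$ for some $c\in\Q$. If the degree is smaller than
$s_m+k-1$, we may take $c=0$.
\end{lem}

\begin{proof}
The ideal $K^{[a]}$ is generated in degrees at least $k-a$. The only generator of
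$K^{[1]}$ in degree $k-1$ is
\[
 \Res R^{[1]}=\Res_u\Bigl(\frac{R}{u-\lambda_1}-\frac{(m-1)P}{(u-\lambda_1)^2}\Bigr)
  =\kappa_m(\lambda_1).
\]
Write $x\equiv\Theta_1(\psi)$ modulo $J_{m-1}$, with $\deg\psi\le k-1$. By
Lemma~\ref{L:evaluate}, $\psi-c\kappa_m\in J_m^{[1]}$ for some $c$ as in the
statement. Replace $x$ by $x-c\eta_m$. For $a=1$ we now have
\begin{equation}\label{E:induct}
  x\in J_{m-1}+\Theta_1\cdots\Theta_a(J_m^{[a]}).
\end{equation}

Suppose that~\eqref{E:induct} holds for $a-1$, where $a\ge2$. By~\eqref{E:image}
and Lemma~\ref{L:exchange}, $x\equiv\Theta_1\cdots\Theta_a(\Delta\psi)$ modulo
$J_{m-1}$, for some homogeneous symmetric $\psi$. By~\eqref{E:iterate} and the
inequality $s_m\ge1$,
\[
   \deg\psi=\deg x-as_m-a(a-1)\le k-a^2<k-a .
\]
Lemma~\ref{L:evaluate} gives $\psi\in J_m^{[a]}+K^{[a]}$, and the degree bound
gives $\psi\in J_m^{[a]}$. So~\eqref{E:induct} holds for $a$. Once $a^2>k$, we have
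$\psi=0$, and hence $x\in J_{m-1}$.
\end{proof}

Suppose now that a non-trivial homogeneous combination
$y=\sum_mc_m\rho_{m,j_m}$ of the listed relations lies in $\fm J+K$. Choose a
homogeneous $x\in J\cap K$ congruent to $y$ modulo $\fm J$. Let $q$ be the least
index with $c_q\ne0$. For $m\ge q$, we have $\deg x=s_q+j_q\le s_m+k-1$. Applying
Lemma~\ref{L:lift} for $m=d+1,d,\dots,q$ gives
\begin{equation}\label{E:last}
   y\in J_{q-1}+\fm J+\sum\Q\,\eta_m ,
\end{equation}
where the sum is over those $q\le m\le d+1$ with $s_m+k-1=s_q+j_q$. On the other
hand, $y\notin J_{q-1}+\fm J$ by Proposition~\ref{P:basic}. So the sum is not
empty. This forces $j_q=k-1$, and therefore $d=k(q-1)$.

If $r\ge1$, only $\eta_q$ occurs in~\eqref{E:last}. By~\eqref{E:eta} it lies in
$J_{q-1}+\fm J$, a contradiction.

If $r=0$, then $n=k$ and $y=c_q\rho_{q,k-1}$, since no other listed relation has
this degree. Project $J/\fm J$ to its part of weight $q$. This kills $J_{q-1}$ and
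sends $\rho_{m,k-1}$ to $\binom mq\omega$, where $\omega$ is the class of
$\Res\,u^{k-1}A\sigma^q$. That element is congruent to $\rho_{q,k-1}$ modulo
$J_{q-1}$, so $\omega\ne0$ by Proposition~\ref{P:basic}. By~\eqref{E:eta}, each
$\eta_m$ projects to
\[
   k\Bigl[(q-m)\binom mq+m\binom{m-1}q\Bigr]\omega=0 .
\]
As $y$ projects to $c_q\omega\ne0$, this contradicts~\eqref{E:last}.

Thus the listed relations are linearly independent modulo $\fm J+K$, which proves
that they are minimal. \hfill\qed

\section{Examples}\label{S:ex}

\begin{example}\label{X:quot}
For $\cQ_d$ we have $\cV=\cO^n$ and $\ell=2$, so every free block lies in row $1$.
If just one of the two columns has a non-zero sheaf in that row, there is at most
one free block. It gives relation I of~\cite{BCS}. If both do, there is at most one
free block in each copy of $\Z$. These give relations II(a), II(b), and II(c)$'$
of~\cite{BCS}, although only two of the four edge congruences of each
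$\P^1\times\P^1$ are needed. In the Chow ring, our relation II is relation III$'$
of~\cite{BCS}.

Longer flags give cubes of every dimension. The refinements of
$\fm_0^N\cO^2\subset\dots\subset\fm_0\cO^2\subset\cO^2$ with all successive
quotients of length one form a family $(\P^1)^N$ with character $\be_2-\be_1$.
\end{example}

\begin{example}
Complete flags in $\cV=(\cO/\fm_0^2)^2$ form the Springer fibre of type $(2,2)$, a
reducible surface. Label a fixed point by the word recording which summand grows at
each step, and put $\chi=\be_2-\be_1$. In each theory of case (b), $E_T(X)$ is the
subring of $S^6$ defined by
\begin{gather*}
 g_{1221}\equiv g_{2121},\quad g_{2112}\equiv g_{2121},\quad
   g_{1122}\equiv g_{2211}\mod\eps(\chi),\\
 g_{1122}\equiv g_{1212}\mod\eps(\chi+\bff),\qquad
   g_{2121}\equiv g_{2211}\mod\eps(\chi-\bff),\\
 g_{1212}-g_{2112}-g_{1221}+g_{2121}\equiv0\mod\eps(\chi)^2 .
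\end{gather*}
\end{example}

\begin{example}
When $k=2$, Theorem~\ref{T:min} has three generators $t_1,w_1,t_2$. There is one
relation of degree $d+rm+1$ for each $0\le m\le d+1$. If $d$ is even, there is one
more, of degree $d+r(d/2+1)+2$. For $\cQ_2(0,2)$ the degrees are $3,3,3,3,4$, in
agreement with the example computed in~\cite{BCS}. For $\cQ_2(2,4)$, which
compactifies the parametrized conics in $G(2,4)$, they are $3,5,7,8,9$.
\end{example}

\end{document}
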